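\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{{\bf #1}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Dynamic Structure Factor of Microemulsions\\ beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-loop theory predicts that the concentration fluctuations of a
microemulsion with small viscosity $\eta$ oscillate in time. We determine
their spectrum $G(\vv k,\omega)$ in the same Ginzburg-Landau model without a
loop expansion. For $\xi^{-1}\ll k\ll q$, where $\xi$ is the correlation
length and $2\pi/q$ the domain size, we derive the exact scaling form of $G$
at arbitrary mode coupling. Its memory function is given by a linear flow
problem in a frozen random wave. The scaling function has its maximum at
non-zero frequency if and only if $k$ exceeds a threshold $k_0$, which we
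express through three moments of the memory spectrum. The intermediate
scattering function then changes sign. We show that $k_0=O(\eta^{3/4})$ at
weak coupling, and that $k_0\to0$ for $\eta\to0$. Two-sided bounds establish
the peak also for finite $\xi$ and $k$ of order $q$. At small viscosity,
one-loop theory is not exact: the velocity of a propagating mode is at most
$\sqrt{2/3}$ of its one-loop value, and vanishes in two dimensions.
\end{abstract}

\section{Introduction}

In a balanced microemulsion, oil and water form two interpenetrating
networks. The two water regions of a sponge phase have a similar geometry
\cite{GS}. The static scattering of such a structure is well described by a
Gaussian order-parameter field with a correlation length $\xi$ and a domain
size $2\pi/q$ \cite{TS}. The dynamics is non-linear even for a Gaussian free
energy, because the domains are carried along by the flow which they
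generate.

Gompper and Hennes \cite{GH} studied this problem in model H \cite{SHH}. From
the one-loop self-energy and a heuristic tube model they concluded that
$G(\vv k,\omega)$ has a peak at $\omega\ne0$ for $k_0<k\lesssim q$, with
$k_0\sim\eta q^2$, and that $G(\vv k,t)$ oscillates. The perturbation theory
was later extended to the viscosity, to sound, and to the long-time decay
\cite{HG}. Nonomura and Ohta \cite{NO} calculated the decay rate with
hydrodynamic interactions, and their result has been compared with neutron
spin-echo data \cite{NSE}. The dependence of the one-loop predictions on the
approximation has been questioned \cite{HG,Suppa}, but we know of no
treatment with a controlled error.

There is reason for doubt. The expansion parameter $\lambda$, defined below,
is proportional to $1/\eta$; for the oscillating curves in Figs.~4 and 5 of
Ref.~\cite{GH} it is about 15. Moreover, lowest-order closures can produce
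oscillations which the exact solution does not have, as Kraichnan's random
oscillator shows \cite{Kr}.

Here we keep the full non-linearity. In Section 3 the exact self-energy is
enclosed between two explicit integrals. Section 4 contains the main result,
the exact scaling form (\ref{main}), which holds for every $\lambda$. The
threshold for the peak is derived from it in Section 5, and Section 6 deals
with the regime of the tube model.

The methods have the following origins. Alternating bounds from truncated
resolvents were used by Landim, Quastel, Salmhofer and Yau \cite{LQSY}, and
approximate correctors are standard in homogenization \cite{KLO}. Stieltjes
representations of effective transport coefficients are known for advection
\cite{AM} and for porous media \cite{AT}. Random waves \cite{Berry} have long
served as static models of bicontinuous structures \cite{Berk}. The
topological steps in Sections 5 and 6 use the div-curl identity \cite{Murat}.

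\section{Ginzburg-Landau Model}

We use the model of Ref.~\cite{GH}. The order parameter $\Phi$ and the
transverse momentum density $\vv j$ obey
\begin{align}
\partial_t\Phi&=\Gamma_\Phi\nabla^2\frac{\delta{\cal F}}{\delta\Phi}
 +g_0\nabla\cdot(\Phi\,\vv j)+\zeta_\Phi\ ,\label{L1}\\
\partial_t\vv j&=\Gamma_T\nabla^2\vv j
 +g_0\Big(\Phi\nabla\frac{\delta{\cal F}}{\delta\Phi}\Big)_T
 +\boldsymbol\zeta_T\ .\label{L2}
\end{align}
The conserved white noises satisfy the fluctuation-dissipation theorem with
$k_BT=1$, and $\Gamma_T$ is $\eta$ divided by the mass density. With
$\Phi(\vv r)=V^{-1/2}\sum_{\vv p}\Phi_{\vv p}e^{i\vv p\cdot\vv r}$,
\begin{equation}\label{chi}
\begin{split}
{\cal F}&=\tfrac12\sum_{\vv p}\big[\,|\Phi_{\vv p}|^2/\chi(p)
 +|\vv j_{\vv p}|^2\big]\ ,\\
\chi(p)^{-1}&=2c\big[(p^2-q^2+\xi^{-2})^2+4q^2\xi^{-2}\big]\ .
\end{split}
\end{equation}
We write $\int_{\vv p}=\int d^3p/(2\pi)^3$, so that
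$\av{\Phi^2}=\int_{\vv p}\chi=\xi/(16\pi c)$. The van Hove rate, a permeation
rate, and the dimensionless coupling are
\begin{equation}
\gamma_p=\frac{\Gamma_\Phi p^2}{\chi(p)}\ ,\qquad
\beta=\frac{g_0^2\av{\Phi^2}}{\Gamma_\Phi}\ ,\qquad
\lambda=\frac{\beta}{\Gamma_Tq^2}\ .
\end{equation}
We also need $D=\Gamma_\Phi/\chi(0)$, the one-loop velocity
$v_1=(2\beta D/3)^{1/2}$, and $k_1=\Gamma_Tq^2/v_1$. The law $k_0\sim\eta q^2$
corresponds to $k_0\sim k_1$.

To define the model, we take a periodic cube of volume $V$ and retain the
modes with $0<p\le\Lambda$. The mode-coupling terms conserve ${\cal F}$ and
phase-space volume. Thus Eqs.~(\ref{L1}), (\ref{L2}) define a
finite-dimensional diffusion with invariant measure $e^{-\cal F}$. We always
let $V\to\infty$ and then $\Lambda\to\infty$. Our statements hold for every
limit point, so the existence of this limit is not assumed.

Let $(H,F)=\av{\bar HF}$. The generator is ${\cal L}={\cal S}+{\cal A}$. Its
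linear part ${\cal S}$ is symmetric and is diagonal in Wick products of
modes, whose relaxation rates add. The mode-coupling part ${\cal A}$ is
antisymmetric and changes the Wick order by $\pm1$. Let $\partial_\Phi$ and
$\partial_{\vv j}$ be the functional derivatives, projected on the retained
modes; in particular $\partial_{\vv j}F$ is transverse. Under the average, a
factor $\vv j$ acts as $\partial_{\vv j}$ and a factor
$\delta{\cal F}/\delta\Phi$ as $\partial_\Phi$. The second derivatives
generated in this way by ${\cal A}$ cancel, and we obtain
\begin{equation}\label{form}
\begin{split}
(H,(s-{\cal L})F)=s(H,F)+\int d^3r\,\Big\langle
&\nabla\partial_\Phi\bar H\cdot
 \big[\Gamma_\Phi\nabla\partial_\Phi F-g_0\Phi\,\partial_{\vv j}F\big]\\
+\,&\partial_{\vv j}\bar H\cdot
 \big[-\Gamma_T\nabla^2\partial_{\vv j}F
 +g_0\Phi\nabla\partial_\Phi F\big]\Big\rangle .
\end{split}
\end{equation}
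All partial integrations can be justified with a smooth cutoff function of
${\cal F}$, which ${\cal A}$ annihilates. We set
$\|F\|_\pm^2=(F,(s-{\cal S})^{\pm1}F)$.

With $f=\Phi_{\vv k}/\sqrt{\chi(k)}$, the normalized intermediate scattering
function is $C(t)=G(\vv k,t)/\chi(k)=(f,e^{t{\cal L}}f)$. It is real by
inversion symmetry. Its Laplace transform defines the memory function $M$,
\begin{equation}
\hat C(s)=(f,(s-{\cal L})^{-1}f)=\frac1{s+\gamma_k+M(s)}\ ,
\end{equation}
and $S(\omega)=G(\vv k,\omega)/\chi(k)=2\,{\rm Re}\,\hat C(-i\omega)$. At
finite $V$, ${\cal S}$ has a gap on functions of zero mean, so $s=0$ is
allowed.

\section{Bounds on the Self-Energy}

Let $\vv K=\vv k-\vv p$, let ${\cal T}_{\vv K}$ be the transverse projector,
and define
\begin{gather*}
W(\vv p)=g_0^2\frac{\chi(p)}{\chi(k)}|{\cal T}_{\vv K}\vv k|^2\ ,\qquad
e_{\vv p}=\gamma_p+\Gamma_TK^2\ ,\\
\tau_K=\frac1{\av{\Phi^2}}\int_{\vv p'}
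 \frac{\chi(p')}{\Gamma_TK^2+\gamma_{p'}/2}\ .
\end{gather*}
We show that {\it for all parameters and all $s\ge0$,}
\begin{equation}\label{bounds}
M_-(s)\equiv\int_{\vv p}\frac{W}{s+e_{\vv p}+\beta(1+\gamma_p\tau_K)}
\ \le\ M(s)\ \le\ \int_{\vv p}\frac{W}{s+e_{\vv p}}\equiv M_+(s)\ .
\end{equation}
Here $-M_+$ is the one-loop self-energy of Ref.~\cite{GH} at $\omega=is$.

Write $U=(s-{\cal L})^{-1}f=\hat C\,(f+Y)$ with $(f,Y)=0$, and put
$h={\cal A}f$. The scalar products of $(s-{\cal L})U=f$ with $f$ and with $U$
give
\begin{equation}
M=(h,Y)=\|Y\|_+^2\ .
\end{equation}
Hence $M\le\|h\|_-^2$. Now $h$ is the two-mode function
\begin{equation}
H=V^{-1/2}\sum_{\vv p}\Phi_{\vv p}\,\vv a_{\vv p}\cdot\vv j_{\vv K}\ ,
\qquad \vv a_{\vv p}\perp\vv K\ ,
\end{equation}
with $\vv a_{\vv p}=ig_0\chi(k)^{-1/2}{\cal T}_{\vv K}\vv k$. Therefore
$\|h\|_-^2=M_+$.

For the lower bound we take the scalar product with a general $H$ of this
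form,
\[
(H,h)=(H,(s-{\cal S})Y)+({\cal A}H,Y)\ .
\]
The first-order part of ${\cal A}H$ is a multiple of $f$ and drops out. The
third-order part consists of a term $X_1$ of type $\Phi\Phi\Phi$ and a term
$X_2$ of type $\Phi\vv j\vv j$. Since $H$, $X_1$ and $X_2$ lie in orthogonal
invariant subspaces of ${\cal S}$, the Schwarz inequality gives
\begin{equation}\label{CS}
|(H,h)|^2\le M\,\big(\|H\|_+^2+\|X_1\|_-^2+\|X_2\|_-^2\big)\ .
\end{equation}
The first norm is
$\|H\|_+^2=\int_{\vv p}\chi(p)|\vv a_{\vv p}|^2(s+e_{\vv p})$.

By Eq.~(\ref{form}), a Wick polynomial $Z$ of type $\Phi\Phi\Phi$ satisfies
\[
(Z,X_1)=g_0\int d^3r\,\av{\nabla\partial_\Phi\bar Z\cdot
 {:}\Phi\,\partial_{\vv j}H{:}}\ .
\]
Only the longitudinal part of the Wick product contributes, and
$\|Z\|_+^2\ge\Gamma_\Phi\int\av{|\nabla\partial_\Phi Z|^2}$. With $\vv n$ the
unit vector along $\vv K-\vv p'$, this implies
\begin{equation}
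\|X_1\|_-^2\le\frac{2g_0^2}{\Gamma_\Phi}\int_{\vv p}\int_{\vv p'}
 \chi(p)\chi(p')|\vv n\cdot\vv a_{\vv p}|^2
 \le\beta\int_{\vv p}\chi(p)|\vv a_{\vv p}|^2\ .
\end{equation}
In the last step, $\vv p'$ is averaged over rotations about $\vv K$, which
bounds $|\vv n\cdot\vv a_{\vv p}|^2$ by $|\vv a_{\vv p}|^2/2$.

The other term is
\[
X_2=\frac{ig_0}V\sum_{\vv p,\vv K'}\Phi_{\vv p'}\,
{:}(\vv a_{\vv p}\cdot\vv j_{\vv K})(\vv p\cdot\vv j_{\vv K'}){:}\ ,
\qquad \vv p'=\vv p-\vv K'\ .
\]
Each product of modes occurs twice, with amplitudes $t$ and $t'$ related by
$\vv K\leftrightarrow\vv K'$. Its denominator in $\|X_2\|_-^2$ is at least
$d+d'$, where $d=\Gamma_TK^2+\gamma_{p'}/2$ and
$d'=\Gamma_TK'^2+\gamma_{p'}/2$. From
$|t+t'|^2/(d+d')\le|t|^2/d+|t'|^2/d'$ we find
\begin{equation}
\|X_2\|_-^2\le g_0^2\int_{\vv p}\int_{\vv p'}
 \frac{\chi(p')\,p^2|\vv a_{\vv p}|^2}{d}
 =\beta\int_{\vv p}\chi(p)|\vv a_{\vv p}|^2\gamma_p\tau_K\ .
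\end{equation}
Finally, we choose $\vv a_{\vv p}$ to be the amplitude of $h$ divided by the
denominator of $M_-$. Then Eq.~(\ref{CS}) reads $M_-^2\le MM_-$, which proves
Eq.~(\ref{bounds}).

The bounds at real $s$ suffice to detect a peak. For $s>0$,
\[
\hat C(s)=\int\frac{d\omega}{2\pi}\,\frac{s\,S(\omega)}{s^2+\omega^2}
\le\tfrac12\max S\ ,
\]
while $S(0)=2\hat C(0)$. Therefore
\begin{equation}\label{contrast}
\frac{\max_\omega G(\vv k,\omega)}{G(\vv k,0)}
\ge\frac{\hat C(s)}{\hat C(0)}
\ge\frac{\gamma_k+M_-(0)}{\gamma_k+s+M_+(s)}\ .
\end{equation}
{\it If $M_-(0)>s+M_+(s)$ for some $s>0$, the maximum of the exact structure
factor lies at $\omega\ne0$, and $G(\vv k,t)$ changes sign.} The last
statement follows because $C(t)\ge0$ would imply $S(\omega)\le S(0)$. With
$\Omega^2=\int_{\vv p}W$ and $s=\Omega$, it is sufficient that
$M_-(0)>2\Omega$.

This condition is easily evaluated for large $q\xi$, at fixed $\beta$, $c$,
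$\Gamma_\Phi$, $q$ and $k\neq q$. The weight $\chi(p)/\av{\Phi^2}$ then
becomes the Cauchy distribution of $z=(p-q)\xi$, and
$\gamma_p\simeq\gamma_*(1+z^2)$ with $\gamma_*=8c\Gamma_\Phi q^4/\xi^2\to0$.
Also $\tau_K\le\tau_0\simeq1/\gamma_*$. With $\gamma_T=\Gamma_T(q+k)^2$,
Fatou's lemma gives
\begin{align*}
\liminf\frac{M_-(0)}{\Omega^2}&\ge\int\frac{dz}{\pi(1+z^2)}\,
 \frac1{\gamma_T+\beta(2+z^2)}\\
&=\frac1{\gamma_T+2\beta+\sqrt{\beta(\gamma_T+2\beta)}}
 \ge\frac2{3\gamma_T+7\beta}\ .
\end{align*}
The angular average of $|{\cal T}_{\vv K}\vv k|^2=|\vv k\times\vv p|^2/K^2$
at $p=q$ is at least $\frac23k^2q^2/(k^2+q^2)$, by Jensen's inequality. Thus
the peak and the sign change occur for all sufficiently large, finite $q\xi$
whenever
\begin{equation}\label{window}
qk\,|k^2-q^2|\left[\frac{4c\beta\Gamma_\Phi}{3(k^2+q^2)}\right]^{1/2}
>3\Gamma_T(q+k)^2+7\beta\ .
\end{equation}
The estimate is monotonic in $\Gamma_T$, so it covers all smaller viscosities
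at the same $\xi$. For every $k\ne q$, condition (\ref{window}) is met by
choosing first $\beta$ and then $\Gamma_T$ small enough.

\section{Scaling Theory}

We now consider the limit
\begin{equation}\label{limit}
k/q\to0\ ,\qquad k\xi\to\infty\ ,\qquad
\lambda\ \mbox{ and }\ x=\frac{\gamma_k}{\Gamma_Tq^2}\ \mbox{ fixed}.
\end{equation}
In this limit $x=\frac3{2\lambda}(k/k_1)^2$. From here on we use units with
$q=\Gamma_T=1$, except in formulas for $k_0$.

Let $\phi$ be the monochromatic Gaussian random wave, with
$\av{\phi(\vv r)\phi(0)}_\phi=\sin r/r$. By a {\it local polynomial} we mean
a polynomial in $\phi$ and its derivatives at one point. Stationary vector
fields built from $\phi$ form a Hilbert space with
$(\vv u,\vv w)=\av{\vv u\cdot\vv w}_\phi$. This space is the orthogonal sum
of the constants, the closure of the gradients of local polynomials, and the
closure of their curls (see the Appendix). Let $Q$ and $P$ project on the
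last two subspaces. For $\vv e=\vv k/k$ consider the linear problem
\begin{equation}\label{cell}
\vv u+\sqrt\lambda\,Q\phi\vv w=0\ ,\qquad
(s-\nabla^2)\vv w=\sqrt\lambda\,P\phi(\vv e+\vv u)\ .
\end{equation}
It describes a flow $\vv w$ driven through the frozen pattern by a chemical
potential gradient $\vv e+\vv u$. The first equation states that diffusion
removes whatever the flow accumulates, as in the permeation of smectics
\cite{Helf}.

Elimination of $\vv u$ leads to the operator
${\cal K}=-\nabla^2+\lambda P\phi Q\phi$ on the range of $P$. Precisely,
${\cal K}\ge0$ is the self-adjoint operator obtained by closing the form
$\|\nabla\vv w\|^2+\lambda\|Q\phi\vv w\|^2$ on curls of local polynomials.
With $\vv J=P\phi\vv e=\phi\vv e+\nabla(\vv e\cdot\nabla\phi)$ we define
\begin{equation}\label{m}
m(s)=\lambda\,(\vv J,(s+{\cal K})^{-1}\vv J)
 =\int_0^\infty\frac{\rho(d\mu)}{s+\mu}\ ,
\end{equation}
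where $\rho$ is a positive measure which depends only on $\lambda$.

Our main result is that {\it in the limit (\ref{limit}), for all $\lambda$,
$x$, $s>0$,}
\begin{equation}\label{main}
\hat C(s)\ \longrightarrow\ \frac1{s+x\,[1+m(s)]}\ .
\end{equation}
One-loop theory gives the same form with $m=\frac23\lambda/(s+1)$, i.e.\ with
${\cal K}$ replaced by $-\nabla^2$.

To prove Eq.~(\ref{main}) we construct an approximate solution of the
resolvent equation. It is shown in the Appendix that for any $\epsilon>0$
there are local polynomials $\theta$ (even in $\phi$), $\vv a$, $\vv b$ and
$\psi$ such that, with $\vv w=\nabla\times\vv a$,
\begin{align}
\vv e+\nabla\theta+\sqrt\lambda\,\phi\vv w
 &=(1+m)\,\vv e+\nabla\times\vv b+\vv R_1\ ,\label{R1}\\
(s-\nabla^2)\vv w-\sqrt\lambda\,\phi\,(\vv e+\nabla\theta)
 &=\nabla\psi+\vv R_2\ ,\label{R2}
\end{align}
and $\|\vv R_1\|,\|\vv R_2\|\le\epsilon$. These polynomials are kept fixed
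while the limit (\ref{limit}) is taken.

We rescale $\Phi$ so that $\Gamma_\Phi=1$. Then $g_0^2\av{\Phi^2}=\lambda$
and $\chi(k)=k^2/x$. Put $\delta=(k/\xi)^{1/2}$, so that
$\xi^{-1}\ll\delta\ll k$, and call the modes with $|p-1|\le\delta$ the shell.
Equation (\ref{chi}) has three consequences.
\begin{enumerate}
\item[(a)] The shell carries all but a fraction $O(1/\delta\xi)$ of
$\av{\Phi^2}$. Let $\varphi$ be the shell part of $\Phi/\av{\Phi^2}^{1/2}$.
The covariances of $\varphi$ and of all its derivatives converge to those of
$\phi$.
\item[(b)] On the shell, $\gamma_p=O(\delta^2/k^2)\to0$.
\item[(c)] For $|p-1|>k^{1/2}$, $\chi(p)=O(k)$. Let $\Phi_>$ be this part of
$\Phi$; it is independent of $\varphi$.
\end{enumerate}
We now evaluate all local polynomials on $\varphi$ instead of $\phi$. By (a),
their mean squares converge. With
$E(\vv r)=-i(x/V)^{1/2}e^{-i\vv k\cdot\vv r}$ we have
$\nabla\partial_\Phi f=E\vv e$. The trial function is $F=f+F_1+F_2$, where
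\begin{equation}
F_1=\int d^3r\,E\,\theta\,\Phi_>\ ,\qquad
F_2=-\int d^3r\;\vv j\cdot\nabla\times(E\vv a)\ .
\end{equation}
By (c), $\|F_1\|\to0$, while $\|F_2\|$ stays bounded.

For two fields we write $\vv Y\simeq\vv Y'$ if
$\int d^3r\av{|\vv Y-\vv Y'|^2}\to0$. Since $\int|E|^2=x$ and
$\nabla E=-i\vv kE$, derivatives may be moved through $E$. Hence
\begin{equation}\label{derivs}
\partial_{\vv j}F\simeq-E\vv w\ ,\qquad
\nabla^2\partial_{\vv j}F\simeq-E\nabla^2\vv w\ ,\qquad
\nabla\partial_\Phi F\simeq E(\vv e+\nabla\theta)\ .
\end{equation}
The last relation needs two remarks. First, for a polynomial of degree $n$,
the shell modes contribute to $\int\av{|\nabla\partial_\Phi\,\cdot\,|^2}$ at
most its squared norm times $n\max_{\rm shell}\gamma_p$. For $F_1+F_2$ this
vanishes by (b). Second, differentiation with respect to $\Phi_>$ gives
$E\theta$ without its modes with $|p-1|\le k^{1/2}$. The spectral measure of
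$\nabla\theta[\varphi]$ converges weakly to that of $\nabla\theta[\phi]$. The
latter gives no weight to the unit sphere, because $\theta$ is even and a sum
of two or more independent random unit vectors almost surely does not have
length one. The missing modes are therefore negligible.

A Gaussian variable $\Psi$ and a polynomial $Y$ of degree $n$ in Gaussian
variables satisfy $\|\Psi Y\|\le2\sqrt{n+1}\,\|\Psi\|\|Y\|$ \cite{Janson}.
Thus the relations (\ref{derivs}) may be multiplied by $g_0\Phi$, and by (a)
this factor may be replaced by $\sqrt\lambda\,\varphi$. Equations (\ref{R1})
and (\ref{R2}) then give
\begin{align}
\nabla\partial_\Phi F-g_0\Phi\,\partial_{\vv j}F
 &\simeq(1+m)\nabla\partial_\Phi f+\nabla\times(E\vv b)+E\vv R_1\ ,
 \label{Y1}\\
(s-\nabla^2)\partial_{\vv j}F+g_0\Phi\nabla\partial_\Phi F
 &\simeq-\nabla(E\psi)-E\vv R_2\ .\label{Y2}
\end{align}

We insert these expressions into Eq.~(\ref{form}), with
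$H=(s-{\cal L}^\dagger)^{-1}f$. This function satisfies
$(H,f)=\|H\|_+^2=\hat C(s)\le1/s$. The left-hand side of Eq.~(\ref{form}) is
$(f,F)=1+o(1)$. Since $F_2$ is linear in $\vv j$, we have
$(H,F_2)=\int\av{\partial_{\vv j}\bar H\cdot\partial_{\vv j}F}$; this
supplies the term with $s$ in Eq.~(\ref{Y2}). The curl in Eq.~(\ref{Y1}) is
orthogonal to $\nabla\partial_\Phi H$, and the gradient in Eq.~(\ref{Y2}) is
orthogonal to $\partial_{\vv j}H$. The first term in Eq.~(\ref{Y1})
contributes $(1+m)(H,-{\cal S}f)=x(1+m)\hat C$.

The remainder of Eq.~(\ref{Y1}) is controlled by
$\int\av{|\nabla\partial_\Phi H|^2}\le1/s$. The remainder of Eq.~(\ref{Y2})
is at most linear in $\vv j$. It couples only to the part $H'$ of $H$ of Wick
order at most two in $\vv j$, for which
$\int\av{|\partial_{\vv j}H'|^2}\le2\|H\|^2\le2/s^2$. Altogether,
\begin{equation}
1=\big[s+x(1+m)\big]\hat C(s)+O(\epsilon)+o(1)\ ,
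\end{equation}
where the constant in $O(\epsilon)$ depends only on $s$ and $x$. Since
$\epsilon$ is arbitrary, Eq.~(\ref{main}) follows.

The limit satisfies $s\hat C(s)\to1$ for $s\to\infty$, so no spectral weight
is lost. By the continuity theorems for Stieltjes and Fourier transforms,
$S(\omega)d\omega$ converges weakly, and $C(t)$ converges uniformly on
bounded time intervals.

\section{Peak and Temporal Oscillations}

In this section and the next, $C$ and $S$ denote the scaling functions given
by Eq.~(\ref{main}). The measure $\rho$ obeys
\begin{equation}\label{sum}
\int\rho=\tfrac23\lambda\ ,\qquad
\int\mu\,\rho=\tfrac23\lambda\big(1+\tfrac13\lambda\big)\ ,\qquad
\int\rho/\mu\le\tfrac23\lambda\ .
\end{equation}
Indeed, $\|\vv J\|^2=\|\nabla\vv J\|^2=2/3$. For unit vectors $\vv p$,
$\vv p'$, and $\vv n$ the direction of their sum,
$({\cal T}_{\vv p}+{\cal T}_{\vv p'})\vv n=(1-\vv p\cdot\vv p')\vv n$. Hence
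$\|Q\phi\vv J\|^2$ is one half of the angular average of
$(1-\vv p\cdot\vv p')^2(\vv n\cdot\vv e)^2$, which gives $2/9$. The last
relation in (\ref{sum}) follows from ${\cal K}\ge-\nabla^2$ and
$-\nabla^2\vv J=\vv J$. It shows that $m(s)$ extends continuously to the
imaginary axis.

Define
\[
A=1+\int\frac{\mu\,\rho(d\mu)}{\mu^2+\omega^2}\ ,\qquad
B=\int\frac{\rho(d\mu)}{\mu^2+\omega^2}\ ,\qquad
N=\int\frac{\rho(d\mu)}{\mu(\mu^2+\omega^2)}\ .
\]
Then $\hat C(-i\omega)^{-1}=xA-i\omega(1-xB)$ and
$A(0)-A(\omega)=\omega^2N$. This yields
\begin{equation}
\frac2{S(\omega)}-\frac2{S(0)}=\frac{\omega^2}{xA}
 \big(1-xB-x\sqrt{AN}\big)\big(1-xB+x\sqrt{AN}\big)\ .
\end{equation}
The last factor is positive, because $B^2\le(A-1)N$. Therefore
\begin{equation}\label{xomega}
S(\omega)>S(0)\quad\Longleftrightarrow\quad
x>x_*(\omega)\equiv\frac1{B+\sqrt{AN}}\ .
\end{equation}
Since $A$, $B$ and $N$ all decrease with $|\omega|$, the function $x_*$
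increases. We conclude that {\it the maximum of $S$ lies at non-zero
frequency if and only if}
\begin{equation}\label{x0}
x>x_0=\frac1{m_1+\sqrt{(1+m_0)\,m_2}}\ ,\qquad
m_n=\int\frac{\rho(d\mu)}{\mu^{n+1}}\ .
\end{equation}
Here $x_0=0$ if $m_2$ diverges. The threshold wavenumber is given by
$Dk_0^2=x_0\Gamma_Tq^2$. For $k>k_0$, $C(t)$ changes sign, by the argument
following Eq.~(\ref{contrast}). Because $C(t)$ converges locally uniformly,
the sign change is also present in the original model, once $k/q$ and
$1/(k\xi)$ are small enough.

Jensen's inequality and Eq.~(\ref{sum}) give
$m_n\ge\frac23\lambda(1+\lambda/3)^{-n-1}$. Thus, at every coupling,
\begin{equation}\label{k0bound}
\left(\frac{k_0}{k_1}\right)^2\le
 \frac{(1+\lambda/3)^2}{1+\sqrt{3(1+\lambda)/(2\lambda)}}\ .
\end{equation}
For $\lambda\to0$ this becomes
\begin{equation}\label{weak}
k_0\le\big[1+o(1)\big]
 \left[\frac{(\Gamma_Tq^2)^3}{Dv_1^2}\right]^{1/4}\propto\eta^{3/4}\ ,
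\end{equation}
which is smaller than $k_1$ by the factor $(2\lambda/3)^{1/4}$. The bound is
sharp at any fixed frequency resolution. Indeed, Eq.~(\ref{sum}) implies
$\int(\mu-1)^2\rho/\mu\le\frac29\lambda^2$, so that both $\rho$ and
$\rho/\mu$ concentrate at $\mu=1$. For fixed $\omega\ne0$ this gives
$x_*(\omega)\simeq[3(1+\omega^2)/(2\lambda)]^{1/2}$. In the regime where the
loop expansion is controlled, the onset of the peak is therefore not governed
by $k_1$.

The limit of small viscosity is $\lambda\to\infty$ at fixed $D$ and $v_1$.
The Schwarz inequality gives $m_0m_2\ge m_1^2$ and
$m_1\ge3m_0^2/(2\lambda)$, so that $x_0\le\lambda/(3m_0^2)$. In addition, we
use the first inequality in (\ref{contrast}) at $s=v_1k$, with
$m(s)\le2\lambda/(3s)$. The results are
\begin{equation}\label{strong}
k_0\le\frac{v_1}{\sqrt2\,D\,m_0}\ ,\qquad
\frac{\max_\omega S(\omega)}{S(0)}\ge\frac{1+m_0}{1+2v_1/(Dk)}\ .
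\end{equation}
We now show that $m_0\to\infty$. {\it Hence $k_0\to0$ for $\eta\to0$, and at
any fixed $k$ the ratio of the peak height to the intensity at zero frequency
diverges.}

After a rescaling of $\vv w$, Eq.~(\ref{m}) gives
\[
m_0=\sup_{\vv w}\big\{2(\phi\vv e,\vv w)-\|Q\phi\vv w\|^2
 -\lambda^{-1}\|\nabla\vv w\|^2\big\}\ ,
\]
where $\vv w$ runs over curls of local polynomials. This increases with
$\lambda$. Suppose that it stays bounded. Then
$|(\phi\vv e,\vv w)|\le{\rm const}\,\|Q\phi\vv w\|$ for all $\vv w$. By the
Riesz representation theorem there is a field $\vv u=Q\vv u$ with
$(\vv e+\vv u,\phi\,\nabla\times\vv a)=0$ for all local polynomials $\vv a$.
Now $\phi\,\nabla\times\vv a=\nabla\times(\phi\vv a)-\nabla\phi\times\vv a$,
and curls are orthogonal to $\vv e+\vv u$. Polynomials are dense in $L^r$ for
every finite $r$ \cite{Janson}, so it follows that
$(\vv e+\vv u)\times\nabla\phi=0$ almost surely.

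By isotropy, such fields $\vv u_1$, $\vv u_2$ exist for two orthogonal
directions $\vv e_1$, $\vv e_2$. Since $\nabla\phi\ne0$ almost surely, the
vectors $\vv e_1+\vv u_1$ and $\vv e_2+\vv u_2$ are parallel. On the other
hand,
\begin{equation}\label{divcurl}
\av{(\vv e_1+\vv u_1)\times(\vv e_2+\vv u_2)}_\phi=\vv e_1\times\vv e_2\ne0\ .
\end{equation}
This holds for gradients of local polynomials, because
$\nabla\theta_1\times\nabla\theta_2=\nabla\times(\theta_1\nabla\theta_2)$ has
zero mean, and it extends to their closure by continuity. The contradiction
proves that $m_0\to\infty$.

\section{Channel Flow}

The tube model of Ref.~\cite{GH} assumes impermeable walls and applies to
$k\sim k_1$. Its exact counterpart is the limit $\lambda\to\infty$ of
Eq.~(\ref{main}) at fixed $y=(k/k_1)^2=\frac23\lambda x$.

Let ${\cal W}$ be the set of fields in the form domain of ${\cal K}$ with
$Q\phi\vv w=0$. Since $\nabla\cdot(\phi\vv w)=\vv w\cdot\nabla\phi$, these
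flows are tangent to all level surfaces of $\phi$. Let $\Pi$ project on the
closure of ${\cal W}$, and let ${\cal K}_\infty$ be the operator of the form
$\|\nabla\vv w\|^2$ on ${\cal W}$. For an increasing family of closed
non-negative forms, the resolvents converge strongly to the resolvent of the
limiting form, extended by zero outside the closure of its domain
\cite{Simon}. Thus $m(s)/\lambda$ decreases to $\frac23\kappa(s)$, and
\begin{equation}\label{tube}
\hat C(s)\to\frac1{s+y\,\kappa(s)}\ ,\qquad
\kappa(s)=\tfrac32\big(\Pi\vv J,(s+{\cal K}_\infty)^{-1}\Pi\vv J\big)\ .
\end{equation}
The behavior is decided by one geometrical constant,
\begin{equation}
\alpha=\lim_{s\to\infty}s\kappa(s)=\tfrac32\|\Pi\vv J\|^2\ .
\end{equation}
It is positive exactly when some flow in ${\cal W}$ carries a net current
$\av{\phi\vv w}_\phi\ne0$.

If $\alpha>0$, then $\kappa(0)>0$ and $m_0\ge\frac23\lambda\kappa(0)$.
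Equation (\ref{strong}) gives $k_0\le k_1/(\sqrt2\,\kappa(0))\propto\eta q^2$.
For $y\to\infty$ and $s$ of order $\sqrt y$, Eq.~(\ref{tube}) becomes
$s/(s^2+\alpha y)$. In the original units,
\begin{equation}
C(t)\to\cos\big(\sqrt\alpha\,v_1kt\big)\ .
\end{equation}
This is a propagating mode, similar to second sound in a smectic \cite{MPP}.
If $\alpha=0$, then $C(t)\to1$, and there is no oscillation on the time scale
$1/(v_1k)$.

One-loop theory gives $\alpha=1$, and this value is wrong. The vector $\vv J$
contains only even derivatives of $\phi$. It is therefore independent of
$\nabla\phi$ at the same point, whose direction is uniformly distributed. The
component $\vv J_\parallel$ tangent to the level surface thus has
$\|\vv J_\parallel\|^2=\frac23\|\vv J\|^2=\frac49$. Since
$(\vv J,\vv w)=(\vv J_\parallel,\vv w)$ for $\vv w\in{\cal W}$, we find
\begin{equation}
\alpha\le 2/3\ .
\end{equation}

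In two dimensions the discrepancy is qualitative. The derivation of
Eqs.~(\ref{main}) and (\ref{tube}) carries over, with the unit circle in
place of the sphere and $\|\vv J\|^2=1/2$. One-loop theory again predicts a
propagating mode. However, let $\vv w\in{\cal W}$, and let $h$ be a smooth
function with $h$ and $h'$ bounded. Then $\vv v=h(\phi)\vv w$ is
divergence-free and tangent to the level lines. By isotropy, there is a
second such field $\vv v'$ whose mean is that of $\vv v$ rotated by
$90^\circ$. The two fields are parallel everywhere. In the plane, a
divergence-free field is a constant plus a rotated gradient, so the identity
in Eq.~(\ref{divcurl}) applies and gives
\[
0=\av{\vv v\times\vv v'}_\phi=|\av{\vv v}_\phi|^2\ .
\]
Letting $h(\phi)\to\phi$, we obtain $\av{\phi\vv w}_\phi=0$. Hence
{\it $\alpha=0$ in two dimensions.}

The condition $\alpha>0$ is a quantitative form of bicontinuity. We expect it
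to hold in three dimensions, but we have not proved it. A related property,
the existence of unbounded level surfaces, is established in Ref.~\cite{DRRV}
for a class of Gaussian fields with positive, rapidly decaying correlations.
None of the results of Sections 3 to 5 depends on $\alpha$.

\section{Summary and Conclusions}

The peak at non-zero frequency predicted in Ref.~\cite{GH} is a property of
the full non-linear model, and so is a sign change of the intermediate
scattering function. At finite $\xi$, both follow from the bounds
(\ref{bounds}), for example in the range (\ref{window}). For
$\xi^{-1}\ll k\ll q$, all orders of the loop expansion combine into the
scaling form (\ref{main}), and Eq.~(\ref{x0}) is a necessary and sufficient
condition for the peak of the scaling function.

The physical reason is a separation of time scales. The domain pattern is
frozen while a long-wavelength fluctuation relaxes, and acts as a porous
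medium. Flow across its interfaces is resisted by permeation, at a rate of
order $\beta$. This friction is absent from the one-loop self-energy, but
exceeds the viscous friction when $\lambda\gg1$. At weak coupling the peak
sets in at $k\propto\eta^{3/4}$, well below $k_1$. At small viscosity the
threshold tends to zero. A mode which propagates at the scale of $v_1$ then
requires flow along the interfaces, and is slower than one-loop theory
predicts.

These results have limits. Our proof of $k_0=O(\eta q^2)$ for $\eta\to0$, and
of oscillations over many periods, is conditional on $\alpha>0$. The limit
$\eta\to0$ in Sections 5 and 6 is taken after the scaling limit, which itself
implies $\Gamma_T\ll D$. We make no claim that this regime is realized in a
particular material, or about the line shapes at the parameter values plotted
in Ref.~\cite{GH}. Finally, as in that work, the free energy is Gaussian. The
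results apply to the inside-outside order parameter of a sponge phase without
leakage; film contrast has not been treated.

\section{Appendix: Solution of the Flow Problem}

We derive Eqs.~(\ref{R1}) and (\ref{R2}). By the Wiener-It\^o expansion
\cite{Janson}, a stationary field is an orthogonal sum of components of order
$n$. Each is described by a symmetric, square-integrable function of $n$ unit
vectors $\vv p_1,\dots,\vv p_n$. On such a function, $\nabla$ acts as
$i\vv K$ with $\vv K=\sum\vv p_l$. We have $K\le n$, and $K\ne0$ almost
everywhere for $n\ge1$. Polynomials in the $\vv p_l$ correspond to local
polynomials and are dense. Therefore, in each order $n\ge1$, gradients and
curls of local polynomials are dense in the longitudinal and transverse
fields. This gives the decomposition used in Section 4. Multiplication by
$\phi$ maps order $n$ to the orders $n\pm1$, each with norm at most
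$\sqrt{n+1}$.

Consider pairs $Z=(\vv u,\vv w)$, with $\vv u=Q\vv u$ even in $\phi$ and
$\vv w=P\vv w$ odd. On pairs of finite order define
\[
{\cal H}Z=\big(\vv u+\sqrt\lambda\,Q\phi\vv w,\
 (s-\nabla^2)\vv w-\sqrt\lambda\,P\phi\vv u\big)\ .
\]
For $s>0$ the range of ${\cal H}$ is dense. To see this, let $Z$ be
orthogonal to the range. Denote its component of order $n$ by $Z_n$, and its
truncation at order $n$ by $Z^{(n)}$. The terms with $\sqrt\lambda$ are
antisymmetric, so $(Z,{\cal H}Z^{(n)})=0$ implies
\[
\min(1,s)\,\|Z^{(n)}\|^2\le\sqrt{\lambda(n+1)}\,\|Z_n\|\,\|Z_{n+1}\|\ .
\]
Since $\sum\|Z_n\|\|Z_{n+1}\|<\infty$, the right-hand side tends to zero
along a subsequence. Thus $Z=0$.

The operator ${\cal H}$ is bounded on pairs of bounded order. We can
therefore choose $\vv u=\nabla\theta$ and $\vv w=\nabla\times\vv a$, with
local polynomials $\theta$ even and $\vv a$ odd, such that
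\[
{\cal H}Z=(\vv R_1',\ \sqrt\lambda\,\vv J+\vv R_2')
\]
with arbitrarily small $\|\vv R_1'\|$ and $\|\vv R_2'\|$. Elimination of
$\vv u$ gives
\[
(s+{\cal K})\vv w-\sqrt\lambda\,\vv J=\vv R_2'+\sqrt\lambda\,P\phi\vv R_1'\ .
\]
The scalar product of the right-hand side with any $\vv w'$ in the form
domain is at most
$(\|\vv R_1'\|+s^{-1/2}\|\vv R_2'\|)\,\|(s+{\cal K})^{1/2}\vv w'\|$. Hence
$\vv w$ is arbitrarily close in mean square to
$\vv w_*=\sqrt\lambda\,(s+{\cal K})^{-1}\vv J$. By isotropy and
Eq.~(\ref{m}), $\sqrt\lambda\av{\phi\vv w_*}_\phi=m(s)\,\vv e$.

The left-hand side of Eq.~(\ref{R1}) thus has a mean close to $(1+m)\vv e$,
and its longitudinal part is $\vv R_1'$. Its transverse part can be
approximated by the curl of a local polynomial $\vv b$. The left-hand side of
Eq.~(\ref{R2}) is odd in $\phi$ and has zero mean. Its transverse part is
$\vv R_2'$, and its longitudinal part can be approximated by the gradient of
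a local polynomial $\psi$. This proves both equations.

\end{document}
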